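\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\CV}{{\mathrm{CV}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\leaf}{\operatorname{leaf}}

\begin{document}
\title{Degree bounds for equivariant tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Eggermont showed that the Zariski closures of tree models with an Abelian symmetry group are defined in a degree that does not depend on the tree. Their proof gives no bound. We show that for every finite group acting on $k$ letters, equations of degree $(7k)^{98k^3}$ suffice. If inequations are admitted as well, we lower the degree to $2^{O(k^2\log^3k)}$, again for all groups and all trees. This second bound is optimal up to the logarithmic factor in the exponent. The proofs study lattices attached to an approximation of a tensor by points of the model.
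\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tree model describes how a letter from a finite alphabet $B$, such as a nucleotide, changes along the edges of a tree $T$ whose leaves are the observed species. Symmetries of this process are recorded by a finite group $G$ acting on $B$. Each edge $pq$ carries a $B\times B$-matrix with $A_{pq}(gb,gb')=A_{pq}(b,b')$ for all $g\in G$, and a word $\mathbf b\in B^{\leaf(T)}$ receives the weight
\[ P(\mathbf b)=\sum_{\mathbf b'}\ \prod_{pq}A_{pq}(b'_p,b'_q), \]
where $\mathbf b'$ runs over the extensions of $\mathbf b$ to all vertices. We write $\CV(T)$ for the Zariski closure of the set of vectors $P$ obtained from complex matrices. Its intersection with the hyperplane $\sum P(\mathbf b)=1$ is the closure of the statistical model \cite[Section 3]{DK09}. Throughout, $k:=|B|\geq2$, trees have at least one internal vertex, and the constants in $O(\cdot)$ are absolute.

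Draisma and Kuttler proved for $G=\{1\}$ that $\CV(T)$ is the zero set of polynomials whose degree is bounded independently of $T$ \cite{DK14}. Draisma and Eggermont extended this to Abelian $G$ and asked whether it holds for all groups \cite{DE15}. Both proofs rest on Noetherianity and produce no value for the bound. For group-based models, where $B=G$ is Abelian and the varieties are toric \cite{SS05}, Micha{\l}ek and Ventura proved that even the ideals are generated in bounded degree \cite{MV17}. Our first theorem covers every group and is explicit.

\begin{thm}[Main Theorem I]
For every action of a finite group $G$ on $k$ letters and every tree $T$, the variety $\CV(T)$ is the common zero set of polynomials of degree at most $(7k)^{98k^3}$.
\end{thm}

A membership test may use that some polynomials do \emph{not} vanish, for instance by first computing the rank of a matrix. Call a set \emph{constructible in degree $D$} if it is a finite Boolean combination of zero sets of polynomials of degree at most $D$. For this notion we find the true order of growth.

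\begin{thm}[Main Theorem II]
Let a finite group $G$ act on $k$ letters with $r$ orbits.
\begin{enumerate}
\item For every tree $T$, the variety $\CV(T)$ is constructible in degree $2^{O(k^2\log^3k)}$.
\item If $r$ exceeds an absolute constant and $T$ has at least three leaves, then $\CV(T)$ is not constructible in degree $2^{(r/412)^2}$.
\end{enumerate}
Hence for fixed $G$ the least possible degree is $2^{k^{2+o(1)}}$, uniformly over all actions on $k$ letters and all trees with at least three leaves.
\end{thm}

Thus an arbitrary tree is, on this scale, no harder than the tree with three leaves. For trees of bounded valency the upper bounds follow from B\'ezout's theorem (Remark~\ref{re:valency}), so the work lies in stars with many leaves.

We use two ideas for these. The first removes the restriction to Abelian groups. In \cite{DE15} leaves are deleted by contracting with $G$-invariant tensors, and this step is shown there to fail for non-Abelian groups. We allow an arbitrary root distribution, which makes the model stable under contraction with \emph{all} vectors, and we restore invariance at the end by averaging. The second idea is to write a point of the closure as a limit of points of the model over $\CC((t))$. Every leaf then determines a lattice. We show that all but $O(k\log^2k)$ directions, counted over all leaves together, stabilise the product of these lattices. The stabilising directions can be recovered by linear algebra, which leaves only $O(k^2\log^2k)$ parameters to eliminate. The reductions of our lattices modulo $t$ are close to the limits used in border apolarity \cite{BB21}.

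In Section~\ref{sec:tensor} we state two further main theorems, both about stars. Section~\ref{sec:flat} describes tensors whose flattenings have small rank, and Section~\ref{sec:lattices} treats the lattices. Section~\ref{sec:elim} contains the elimination theory that we need, and Section~\ref{sec:iso} the construction behind the lower bound. The main theorems are proved in Section~\ref{sec:proofs}.

For comparison, here is what is known about equations for $G=\{1\}$ and small $k$.
\begin{description}
\item[Two letters] Degree $3$ suffices for all trees \cite{LM04,AR08}.
\item[Three letters] Degree $4$ suffices for all trees \cite{Qi13,AR08}.
\item[Four letters] Degree $9$ suffices for trivalent trees \cite{FG12,AR08}.
\end{description}
The general lower bounds recorded in \cite{DK14} are linear in $k$.

Two limitations should be stated. Our results are set-theoretic, and give no upper bound for generators of the ideal. Also, for equations alone on trees of unbounded valency, we do not close the gap between $2^{\Omega(k^2)}$ and $2^{O(k^3\log k)}$.

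\section{Tensor formulation of the main results}\label{sec:tensor}

All $G$-modules are finite-dimensional over $\CC$, and $[m]:=\{1,\dots,m\}$. We regard $\CC^B$ as an algebra under pointwise multiplication, and write $\tr$ for the sum of the coordinates. A \emph{tensor} on $G$-modules $U_1,\dots,U_m$ is a multilinear form on their product. For $I\subseteq[m]$ put $U_I:=\bigotimes_{i\in I}U_i$. The \emph{flattenings} of a tensor are the induced bilinear forms on $U_I\times U_{[m]\setminus I}$. Its \emph{kernel} in $U_i$ is the kernel of the flattening with $I=\{i\}$.

\begin{de}
Let $X=X(U_1,\dots,U_m)$ be the closure of the set of tensors
\[ (x_1,\dots,x_m)\mapsto\tr\bigl(z\,\phi_1(x_1)\cdots\phi_m(x_m)\bigr), \]
where $z\in\CC^B$ and the maps $\phi_i:U_i\to\CC^B$ are $G$-linear. The \emph{star model} $\CV=\CV(U_1,\dots,U_m)$ is defined in the same way with $z=1$.
\end{de}

Averaging such a tensor over $G$ amounts to averaging $z$, and an invariant $z$ can be absorbed in $\phi_1$. Therefore
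\begin{equation}\label{eq:inv}
\CV=\{\omega\in X:\omega\text{ is $G$-invariant}\}.
\end{equation}
All flattenings of tensors in $X$ have rank at most $k$.

\begin{de}
Choose $S\subseteq[m]$, a vector $u_l\in U_l$ for each $l\notin S$, and for each $i\in S$ a $G$-submodule $U'_i\subseteq U_i$ generated by $d_i\geq1$ vectors. Substituting the $u_l$ in a tensor $\omega$ gives a tensor on $(U'_i)_{i\in S}$. We call it a \emph{restriction} of $\omega$ of \emph{size} $\sum_id_i$.
\end{de}

Restriction is linear and maps $X$ to the corresponding smaller variety $X$, since the factors $\phi_l(u_l)$ can be absorbed in $z$.

\begin{thm}[Main Theorem III]
A $G$-invariant tensor lies in $\CV$ if and only if all its restrictions of size at most $48k^2$ lie in $X$.
\end{thm}

\begin{thm}[Main Theorem IV]
For all $m$ and all $G$-modules $U_i$, the variety $\CV(U_1,\dots,U_m)$ is constructible in degree $2^{O(k^2\log^3k)}$.
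\end{thm}

For an internal vertex $q$ of a tree $T$, group the leaves according to the components of $T-q$. A vector in $\CC^{B^{\leaf(T)}}$ then becomes a tensor with one factor for each component. Let $\CV_q$ be the resulting star model. Draisma and Kuttler proved, for every finite group, that
\begin{equation}\label{eq:DK}
\CV(T)=\bigcap_{q\text{ internal}}\CV_q;
\end{equation}
see \cite[Theorem 1.7]{DK09} and the remark following it.

\section{Tensors with small flattenings}\label{sec:flat}

The first lemma is a variant of the contraction lemmas in \cite{DK14,DE15}.

\begin{lm}\label{lm:flat}
If a tensor has a flattening of rank greater than $k$, then so does one of its restrictions of size at most $2k(k+1)$.
\end{lm}

\begin{proof}
We claim that $k+1$ linearly independent multilinear forms stay independent after suitable vectors are substituted for all but at most $k$ arguments. Give the coordinates integer weights such that distinct multilinear monomials have distinct weights. After Gaussian elimination, the forms have distinct monomials of least weight. These are $k+1$ distinct words, and by induction on their number they are distinguished by at most $k$ positions. At these positions multiply each coordinate of weight $w$ by $t^w$, and at the other positions replace it by $t^w$. The coefficients of lowest order in $t$ are then distinct monomials, so a general value of $t$ proves the claim.

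Apply the claim to both sides of the flattening in turn. A non-zero minor of size $k+1$ of the result involves at most $k+1$ basis vectors in each of at most $2k$ factors.
\end{proof}

Let $G$ act on a commutative algebra $C$. We call a linear map $M$ from a $G$-module $U$ to $C$ \emph{projectively equivariant with base point $u$} if
\begin{equation}\label{eq:proj}
M(u)=1,\qquad M(gx)=M(gu)\cdot g(M(x))\quad(g\in G,\ x\in U).
\end{equation}
Then $g\mapsto M(gu)$ is a $1$-cocycle with values in $C^\times$. If $M(u')$ is a unit, then $M/M(u')$ is projectively equivariant with base point $u'$.

The next proposition uses commuting matrices in the manner of Strassen \cite{Str83}.

\begin{prop}\label{prop:structure}
Let $\omega\neq0$ be a $G$-invariant tensor whose flattenings have rank at most $k$. There are a partition $[m]=I\sqcup\Lambda$ with $|I|\leq3k$, a finite-dimensional commutative algebra $C$ with a $G$-action, projectively equivariant maps $M_l:U_l\to C$ with base points $u_l$ for $l\in\Lambda$, and a surjective linear map $\xi:U_I\to C^*$, such that
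\[ \omega(x)=\xi(x_I)\Bigl(\prod_{l\in\Lambda}M_l(x_l)\Bigr). \]
The products $\prod_lM_l(x_l)$ span a space of dimension at most $k$.
\end{prop}

\begin{proof}
For disjoint $I_1,I_2\subseteq[m]$, substituting a tuple $x$ for the other arguments gives a linear map $\omega[x]:U_{I_1}\to U_{I_2}^*$. Let $\rho\leq k$ be its largest rank. Start with $I_1=I_2=\emptyset$, where $\rho=1$. Add at most two indices at a time to these sets, for as long as this can increase $\rho$. At the end $|I_1|+|I_2|\leq2k$.

Suppose that $\omega[x]$ has rank $\rho$, and that $x'$ differs from $x$ in one position $l$. As $l$ cannot be added to $I_2$ or $I_1$ to increase $\rho$, we have $\ker\omega[x]\subseteq\ker\omega[x']$ and $\operatorname{im}\omega[x']\subseteq\operatorname{im}\omega[x]$. Fix a tuple $u$ of rank $\rho$, and move from $u$ to a general tuple one position at a time. It follows that every $\omega[x]$ is a map from $P:=U_{I_1}/\ker\omega[u]$ to $Q:=\operatorname{im}\omega[u]$. These spaces are independent of $u$, so they are $G$-modules of dimension $\rho$.

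Let $x''$ differ from $x$ in another position, and let $x'''$ have both changes. Maximality of $\rho$ also gives
\[ \rk\begin{pmatrix}\omega[x]&\omega[x']\\ \omega[x'']&\omega[x''']\end{pmatrix}=\rho,
\quad\text{so}\quad \omega[x''']=\omega[x'']\,\omega[x]^{-1}\omega[x']. \]
Thus $\omega[x]^{-1}\omega[x']$ does not depend on the entries outside position $l$. Put $M_l(y):=\omega[u]^{-1}\omega[u']\in\operatorname{End}(P)$, where $u'$ is $u$ with $y$ in position $l$. We obtain $\omega[x]=\omega[u]\prod_lM_l(x_l)$, with the factors in any order, first for general $x$ and then for all $x$. So values of $M_l$ and $M_{l'}$ commute for $l\neq l'$. The span of the products has dimension equal to the rank of a flattening, which is at most $k$. Invariance of $\omega$ gives $gM_l(y)g^{-1}=M_l(gu_l)^{-1}M_l(gy)$.

For each $l$ such that $M_l(U_l)$ is not commutative, pick one element of a non-commuting pair. It is not in the span of the elements picked for other indices, since those commute with $M_l(U_l)$. Hence there are at most $k$ such $l$. Let $I$ consist of them together with $I_1\cup I_2$, and let $C$ be generated by the remaining spaces $M_l(U_l)$. The product formula defines $\xi$, which is surjective because $\omega[u]:P\to Q$ is invertible.
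\end{proof}

We shall need spanning sets that survive the loss of $2k$ factors. Consider \emph{items}, each with a colour in $\Lambda$, and a notion of an item \emph{depending} on a set of items. Assume that dependence persists when the set grows, and that an item depends on every set containing it. A sequence is \emph{free} if no term depends on its predecessors. It is \emph{admissible} if for each term there is a set $W$ of at most $2k$ colours, not containing the colour of that term, such that the term does not depend on its predecessors with colour outside $W$. The following argument comes from the theory of fault-tolerant spanners \cite{BP19,PST23}.

\begin{lm}\label{lm:select}
An admissible sequence of length $n$ has a free subsequence of length at least $n/(9k)$.
\end{lm}

\begin{proof}
Keep each colour independently with probability $p=1/(2k+1)$. Select a term if its colour is kept and no colour in its set $W$ is kept. The selected terms form a free sequence. Each term is selected with probability at least $p(1-p)^{2k}\geq1/(9k)$.
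\end{proof}

\section{Lattices and lifting}\label{sec:lattices}

Put $\cO:=\CC[[t]]$ and $F:=\CC((t))$. A \emph{lattice} is a finitely generated $\cO$-submodule of an $F$-algebra, not necessarily of full rank. The product of lattices is the $\cO$-span of the products of their elements. By Nakayama's lemma, every generating set of a finitely generated $\cO$-module contains one of the least possible size.

\begin{lm}\label{lm:wild}
Let $\cA$ be a finite-dimensional commutative $F$-algebra. Let $\theta_j:U_j\to\cA$, for $j$ in a finite set $J$, be $\CC$-linear maps, each with a unit in its image. Suppose that the products $\prod_j\theta_j(x_j)$ span an $F$-space of dimension at most $n$. Then there are $u_j\in U_j$ with $\theta_j(u_j)$ invertible, and $W\subseteq J$ with $|W|\leq n$, such that
\[ \eta_j(U_j)L\subseteq L\quad\text{for all }j\in J\setminus W. \]
Here $\eta_j:=\theta_j/\theta_j(u_j)$, and $L$ is the lattice spanned by the products $\prod_j\eta_j(x_j)$.
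\end{lm}

\begin{proof}
Let $L_0$ be the lattice spanned by the products $\prod_j\theta_j(x_j)$. Let $\Omega_j\subseteq U_j$ be the dense open set where the norm of $\theta_j(u_j)$ over $F$ has its least valuation. For $u\in\Omega:=\prod_j\Omega_j$ consider the condition
\[ (*_j)\qquad \frac{\theta_j(y)\theta_j(y')}{\theta_j(u_j)}\prod_{i\neq j}\theta_i(u_i)\in L_0\quad\text{for all }y,y'\in U_j. \]
After multiplication by the norm, it says that certain polynomial maps in $u$ take values in a fixed $\CC$-subspace $t^\nu L_0$. So it is Zariski closed in $\Omega$. Let $W$ be the set of $j$ for which it does not hold identically, and choose $u$ violating $(*_j)$ for all $j\in W$.

If $j\notin W$, we may vary the $u_i$ with $i\neq j$ in $(*_j)$, and multilinearity gives $\eta_j(U_j)L_0\subseteq L_0$. The same holds for $L$, which is a multiple of $L_0$ by a unit.

If $j\in W$, there are $y_j,y_j'$ with $\eta_j(y_j)\eta_j(y'_j)\notin L$. Suppose that the elements $\eta_j(y_j)$, $j\in W$, were linearly dependent over $F$. Dividing a relation by a coefficient of least valuation, we would get $\eta_j(y_j)=\sum_{i\neq j}c_i\eta_i(y_i)$ for some $j$, with $c_i\in\cO$. Multiplying by $\eta_j(y_j')$ puts the right-hand side in $L$, a contradiction. So these elements of $L$ are independent, and $|W|\leq n$.
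\end{proof}

For Main Theorem IV we must count directions, rather than factors. We use the following rank concentration lemma from polynomial identity testing \cite{ASS13,FGS18}, and include its short proof.

\begin{lm}\label{lm:conc}
Let $\Phi$ be a multilinear map whose image spans a complex vector space $V$ of dimension at most $k$. For a general tuple $u$, the space $V$ is spanned by the values of $\Phi$ at tuples that differ from $u$ in at most $\log_2k$ positions.
\end{lm}

\begin{proof}
The partial derivatives $\partial^\alpha\Phi$ span $V$ over the field of rational functions. Choose a basis greedily in a monomial order. If $\partial^\alpha\Phi$ is a combination of earlier derivatives, then differentiation shows that $\partial^{\alpha+\beta}\Phi$ is as well. So the chosen exponents are closed downwards. They are square-free, whence $2^{|\alpha|}\leq k$. The chosen derivatives remain a basis at a general $u$, and they are values of the stated kind.
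\end{proof}

\begin{prop}\label{prop:directions}
Let $\phi_l:U_l\to F^B$, $l\in[m]$, be $\CC$-linear maps, each with a unit in its image, and fix a basis of each $U_l$. Let $L_l$ be the lattice spanned by $\phi_l(U_l)$, and put
\[ L^{(l)}:=\prod_{j\neq l}L_j,\qquad R:=\{a\in F^B: aL^{(l)}\subseteq L^{(l)}\text{ for all }l\}. \]
For a general tuple $u$ there are sets $S_l$ of basis vectors of $U_l$, with $\sum_l|S_l|=O(k\log^2k)$, such that the following hold for $S_l^+:=S_l\cup\{u_l\}$ and all $l$.
\begin{enumerate}
\item[(a)] The $R$-module $RL_l$ is generated by $\phi_l(S_l^+)$.
\item[(b)] The lattice $L^{(l)}$ is spanned by the products $\prod_{j\neq l}\phi_j(x_j)$ with $x_j\in S_j^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $u$ such that all $\phi_l(u_l)$ are units and Lemma~\ref{lm:conc} applies to each of the product maps to $L^{(l)}/tL^{(l)}$. Dividing $\phi_l$ by $\phi_l(u_l)$, we may assume $\phi_l(u_l)=1$. Put $f:=\lfloor\log_2k\rfloor$. By Nakayama's lemma, $L^{(l)}$ is the sum of the lattices $\prod_{j\in J}L_j$ with $l\notin J$ and $|J|\leq f$.

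Colour $[m]$ with $q:=2f+1$ colours, independently and uniformly. For a colour $a$, let $H_a$ be the sum of $\cO\cdot1$ and the $L_j$ of colour $a$. Put $H:=\bigcap_aH_a$. Given $l$ and $J$ as above, some colour $a$ does not occur in $J\cup\{l\}$, and then $H_a\prod_{j\in J}L_j\subseteq L^{(l)}$. Hence $H\subseteq R$.

Define $H_a^{(l)}$ like $H_a$ but omitting the summand $L_l$. Let $g_{l,a}$ be the least number of generators of $(L_l+H_a^{(l)})/H_a^{(l)}$. The lattice $H_a$ is spanned by $1$ and at most $k$ images of basis vectors from factors of colour $a$. If $l$ has colour $a$, then $g_{l,a}$ is at most the number of these that come from $U_l$. So the sum of $g_{l,a}$ over the $l$ of colour $a$ is at most $k$. Since $g_{l,a}$ is independent of the colour of $l$, the expectation of $\sum_{l\in[m]}g_{l,a}$ is at most $qk$. (This is Clarkson's sampling argument \cite{Cla95}.) Fix a colouring with $\sum_{l,a}g_{l,a}\leq q^2k$.

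The module $L_l/(L_l\cap H)$ embeds in $\bigoplus_a(L_l+H_a)/H_a$. As $\cO$ is a principal ideal domain, it is generated by the images of at most $\sum_ag_{l,a}$ basis vectors. Put these in $S_l$. Then $L_l\subseteq H+\sum_{x\in S_l}\cO\phi_l(x)$, which proves (a).

Enlarge the sets $S_l$ by the at most $qk$ basis vectors used above to span the $H_a$. An element of $\prod_{j\in J}L_j$ is an $\cO$-combination of products in which each factor lies in $\phi_j(S_j)$ or in $H$. At least $f$ colours are absent from $J\cup\{l\}$. Expand the factors from $H$ in the spanning sets of the $H_a$, using a different absent colour for each. All resulting products have the form in (b). Finally, $\sum_l|S_l|\leq(q^2+q)k$.
\end{proof}

The last lemma of this section recovers $G$-linear maps from projectively equivariant ones. We write $G_b$ for the stabiliser of $b\in B$.

\begin{lm}\label{lm:lift}
Let $R$ be a finite commutative $\cO$-algebra with a $G$-action. Let $\iota:R\to\cO^B$ be an equivariant $\cO$-algebra homomorphism, and put $\hat b(a):=\iota(a)(b)\bmod t$. Let $\pi:R\to C$ be an equivariant surjection of $\CC$-algebras with $\pi(t)=0$, and let $M:U\to C$ be projectively equivariant with base point $u$. Suppose that
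\begin{equation}\label{eq:stab}
\hat b(M(gu))=1\quad\text{whenever $g\in G_b$ and $\hat b$ factors through $C$.}
\end{equation}
Then there are a linear map $\eta:U\to R$ with $\pi\eta=M$ and a unit $v\in F^B$ such that $v\cdot\iota\eta$ is $G$-linear.
\end{lm}

\begin{proof}
The ring $R$ is a product of complete local rings. Write $R=R_1\times R_2$, where $R_2$ collects the factors killed by $\pi$. The kernel $\mathfrak a$ of $R_1\to C$ lies in the Jacobson radical, so $1+\mathfrak a$ is uniquely divisible by the binomial series. Hence $H^2(G,1+\mathfrak a)=0$, and the cocycle $M(gu)$ lifts to a cocycle in $R_1^\times$. Extend it by $1$ on $R_2$ to a cocycle $c:G\to R^\times$.

On $G_b$, the map $g\mapsto\iota(c(g))(b)$ is a homomorphism, so its values are roots of unity. They are $1$ modulo $t$: either $\hat b$ factors through $R_2$, or it factors through $C$ and \eqref{eq:stab} applies. So they equal $1$. For orbit representatives $b$ we can therefore define $v(g^{-1}b):=\iota(c(g))(b)$, and the cocycle identity gives $\iota(c(g))=g(v)/v$.

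Now $g*a:=c(g)g(a)$ is a linear action of $G$ on $R$. Take any linear lift $\eta_0$ of $M$, and put $\eta(x):=|G|^{-1}\sum_gg*\eta_0(g^{-1}x)$. By \eqref{eq:proj} this still lifts $M$. It satisfies $\eta(gx)=g*\eta(x)$, so $v\cdot\iota\eta$ is $G$-linear.
\end{proof}

\section{Degrees and elimination}\label{sec:elim}

We use three standard facts. Let $Z$ be the closure of the image of a rational map $\Gamma$ from $\CC^p$ to an affine space.
\begin{enumerate}
\item[(E1)] The points of $Z$ are the reductions modulo $t$ of those $\Gamma(w)$, with $w\in F^p$ in the domain of $\Gamma$, whose coordinates lie in $\cO$. Here the domain may be replaced by any dense open subset. This is curve selection; see \cite[Section 20.6]{BCS97}.
\item[(E2)] If $\Gamma$ has numerators and a common denominator of degree at most $d$, then $\deg Z\leq d^p$, by B\'ezout's inequality.
\item[(E3)] An irreducible variety of degree $\delta$ is the common zero set of polynomials of degree at most $\delta$ \cite{Hei83}.
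\end{enumerate}

In the next lemma it is essential that the ambient dimensions and the number of equations do not enter the bound. The proof adapts Canny's perturbed resultant \cite{Can90}.

\begin{lm}\label{lm:elim}
Let $Z$ be an irreducible affine variety of dimension at most $p$ and degree $\delta$. Let $P_1,\dots,P_s,Q$ be polynomials in $(\omega,\zeta)$ of degree less than $d$. The set of $\omega$ for which $P_1=\dots=P_s=0$, $Q\neq0$ has a solution $\zeta\in Z$ is constructible in degree $(p+2)\delta d^{p+2}$.
\end{lm}

\begin{proof}
Replace $Z$ by $Z\times\CC$ and the inequation by $yQ-1=0$. We now have only equations $P_i$, of degree at most $d$, and $q:=\dim Z\leq p+1$. Homogenise in $\zeta$ to degree $d$ with a variable $h$. Let $\Res$ be the resultant of $q+1$ forms of degree $d$ on the projective closure $\overline Z$, that is, the Chow form of its $d$-uple embedding \cite[Chapter 3]{GKZ94}. It has degree $\delta d^q$ in each argument. If the last $q$ arguments have finitely many common zeros on $\overline Z$, then up to a non-zero constant it is the product of the values of the first argument at these zeros, with multiplicities.

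Fix $0\leq j\leq q$. Let $f_0,\dots,f_j$ be linear combinations of the $P_i$, and let $f_{j+1},\dots,f_q$ and $g_0,\dots,g_q$ be forms of degree $d$, all with independent indeterminate coefficients. Consider
\[ \mathcal R_j:=\Res(ah^d+f_0+\epsilon'g_0,\ f_1+\epsilon g_1,\ \dots,\ f_q+\epsilon g_q). \]
For a given $\omega$, take the lowest non-zero coefficient in $\epsilon$, and of that the lowest non-zero coefficient in $\epsilon'$. Let $\zeta_\nu$ be the limits for $\epsilon\to0$ of the finitely many common zeros of the last $q$ arguments. Limits at infinity contribute factors independent of $a$. So, up to a non-zero factor independent of $a$, our coefficient is $\prod(a+f_0(\zeta_\nu))$, taken over the limits in $Z$. The $\zeta_\nu$ do not depend on the coefficients of $f_0$. Hence this product is divisible by $a$ exactly when some $\zeta_\nu\in Z$ solves all equations $P_i=0$. In that case there is also a complex solution.

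Conversely, suppose that the solution set has a component of dimension $q-j$. Away from the solution set, $f_1,\dots,f_j$ cut out a set of codimension $j$. So that component is also a component of their zero set, and it contains an isolated zero of $f_1,\dots,f_q$. Near such a zero, the equations $f_i+\epsilon g_i=0$, $1\le i\le q$, define a set of positive dimension in $Z\times\CC$, whose fibre over $\epsilon=0$ is a point. So this zero is one of the $\zeta_\nu$.

Thus solvability is determined by which coefficients of $\mathcal R_0,\dots,\mathcal R_q$ vanish at $\omega$. These coefficients have degree at most $(q+1)\delta d^{q+1}$ in $\omega$.
\end{proof}

\section{Isotropic subspaces and border rank}\label{sec:iso}

A bilinear map has \emph{border rank} at most $r$ if it is a limit of maps $\gamma(\alpha(x)\beta(y))$, where $\alpha,\beta,\gamma$ are linear and the product is taken in $\CC^r$. Let $q=(q_1,\dots,q_e)$, with $e\geq1$, be alternating forms on a space $E$ of dimension $n$, and let $p\geq6\sum_j\rk q_j$. Put $V:=\CC\oplus E\oplus\CC^p\oplus\CC^e$, and define $\mu_q:V\times(\CC\oplus E)\to V$ by
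\[ \mu_q\bigl((x_0,x,x',x''),(y_0,y)\bigr):=\bigl(x_0y_0,\ y_0x+x_0y,\ y_0x',\ y_0x''+q(x,y)\bigr). \]

\begin{prop}\label{prop:iso}
For $0\leq c\leq n$, the map $\mu_q$ has border rank at most $r:=\dim V+n-c$ if and only if the $q_j$ have a common isotropic subspace of dimension $c$.
\end{prop}

\begin{proof}
Let $\mu(x,y)=\gamma(\alpha(x)\beta(y))$ with $\alpha,\beta$ general. After rescaling the coordinates of $\CC^r$ we have $\alpha(1)=\beta(1)=1$. The kernel of $(x,y)\mapsto\alpha(x)-\beta(y)$ on $V\oplus E$ has dimension at least $c$. Any two elements $(x,y)$ and $(\tilde x,\tilde y)$ of it satisfy
\[ \mu(x,1)=\mu(1,y),\qquad\mu(x,\tilde y)=\mu(\tilde x,y). \]
The existence of a $c$-dimensional subspace with these properties is a closed condition on $\mu$, since Grassmannians are projective. For $\mu=\mu_q$, the first identity says $x=y\in E$, and then the second says $q(y,\tilde y)=0$. This proves one direction.

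Conversely, let $K\subseteq E$ be isotropic of dimension $c$, and let $\kappa$ be a projection onto $K$. Put $\sigma_j(x,y):=q_j(x,\kappa y)+q_j(y,\kappa x)$, and define a symmetric form on $E\oplus E$ by
\[ s_j\bigl((x,y),(\tilde x,\tilde y)\bigr):=\sigma_j(x,\tilde x)+q_j(x,\tilde y)+q_j(\tilde x,y)-\sigma_j(y,\tilde y). \]
Its rank is at most $6\rk q_j$, and its kernel contains $K':=\{(y,-y):y\in K\}$. Regard $s_j$ as a form on $H:=((E\oplus E)/K')\oplus\CC^p$. Make $\CC\oplus H\oplus\CC^e$ a unital algebra of dimension $r$, in which $h\tilde h=(s_j(h,\tilde h))_j\in\CC^e$ for $h,\tilde h\in H$, and $\CC^e$ annihilates $H\oplus\CC^e$. The map $\mu_q$ factors through this multiplication: send the two copies of $E$ to the two summands of $E\oplus E$, and apply $(x,y)\mapsto x+y$ to the product. So it suffices to show that the algebra is a limit of algebras isomorphic to $\CC^r$; compare \cite{BL16}.

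Write each $s_j$ as a sum of squares of linear forms, with $\dim H$ squares in total and zero forms allowed. By a perturbation we may assume that these linear forms are a basis. Then $H\oplus\CC^e$ is a direct product of non-unital algebras $\CC^N\oplus\CC$, each given by a non-degenerate form on $\CC^N$. Each of these is a limit of copies of $\CC^{N+1}$: multiply a basis of the trace-zero hyperplane by $t$ and the unit by $t^2$, and let $t\to0$ in the structure constants. Adjoining a unit finishes the proof.
\end{proof}

Common isotropic subspaces of general alternating forms were studied by Buhler, Gupta and Harris \cite{BGH87}. We need a lower bound on their number.

\begin{lm}\label{lm:count}
Ten general alternating forms on $\CC^{6c-5}$ have a finite number $\Delta_c$ of common isotropic subspaces of dimension $c$, and $\Delta_c\geq2^{c(c-1)}/(6c^2)^c$.
\end{lm}

\begin{proof}
The subspaces are the zeros of a general section of $(\bigwedge^2\mathcal S^*)^{\oplus10}$ on the Grassmannian, where $\mathcal S$ is the tautological subbundle. This bundle is globally generated, and its rank $5c(c-1)$ equals the dimension of the Grassmannian. So the zeros are reduced points, counted by the top Chern class $\prod_{i<j}(x_i+x_j)^{10}$. Their number is the coefficient of the Schur polynomial $(x_1\cdots x_c)^{5c-5}$ in this product. By the orthogonality of Schur polynomials,
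\[ \Delta_c=\frac1{c!}\int_{(S^1)^c}|P|^2,\qquad P:=\prod_{i<j}(x_i+x_j)^5(x_i-x_j), \]
for the invariant probability measure. As $P$ has at most $(6c)^c$ monomials, the Cauchy--Schwarz inequality bounds the integral below by $\max|P|^2/(6c)^c$.

Take $x_j=\exp(j\sqrt{-1}/c)$. For $i<j$ we have $|x_i+x_j|\geq1.75$ and $|x_i-x_j|\geq0.95\,(j-i)/c$. Moreover,
\[ \prod_{i<j}\frac{j-i}{c}=\prod_{j=1}^{c-1}\frac{j!}{c^j}\geq\exp(-c(c-1)). \]
Since $1.75^5\cdot0.95\cdot\exp(-2)>2$, we get $|P|^2\geq2^{c(c-1)}$ at this point.
\end{proof}

\begin{prop}\label{prop:lower}
For all large $r$, the set of tensors of border rank at most $r$ in $\CC^r\otimes\CC^r\otimes\CC^r$ is not constructible in degree $2^{(r/412)^2}$.
\end{prop}

\begin{proof}
Put $c:=\lfloor(r-1)/411\rfloor$ and $E:=E_1\oplus E_2$, where $E_1=\CC^{6c-5}$ and $E_2$ is the space of univariate polynomials of degree less than $c$. Let $q$ consist of the following $2c+11$ forms on $E$:
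\begin{itemize}
\item a variable tuple $a$ of ten alternating forms on $E_1$;
\item the values of the Wronskian, a form on $E_2$, at $2c$ fixed distinct points;
\item the form $\beta(x,\tilde y)-\beta(\tilde x,y)$, for a variable bilinear form $\beta$ on $E_1\times E_2$.
\end{itemize}
Their ranks add up to at most $66c$. Take $p:=r-15c-1\geq396c$, so that $r=\dim V+\dim E-(c+1)$. Then $\mu_q$ fits in $\CC^r\otimes\CC^r\otimes\CC^r$ and is an affine-linear function of $(a,\beta)$. By Proposition~\ref{prop:iso}, it has border rank at most $r$ exactly when $q$ has an isotropic subspace of dimension $c+1$. Let $Y$ be the set of these $(a,\beta)$.

Let $a$ be general, with isotropic $c$-spaces $K_1,\dots,K_{\Delta_c}$. As these are finite in number, $a$ has no larger isotropic space. The Wronskian forms have no isotropic plane. So an isotropic $(c+1)$-space for $q$ must be $K_i\oplus\CC y$ with $y\in E_2\setminus\{0\}$ and $\beta(K_i,y)=0$. The fibre of $Y$ over $a$ is therefore the union of the $\Delta_c$ distinct irreducible hypersurfaces $\det(\beta|_{K_i\times E_2})=0$.

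Let $Y_0\subseteq Y$ be the set of all $(a,\beta)$ admitting an $a$-isotropic $c$-space $K$ and a line $\CC y$ with $\beta(K,y)=0$. It is the image of a vector bundle over the variety of pairs $(K,\CC y)$, so it is irreducible. Its general fibre is the one just described, so no non-zero polynomial of degree less than $\Delta_c$ vanishes on it. Hence finitely many polynomials of such degree cannot distinguish a general point of $Y_0$ from a general pair $(a,\beta)$. The former lies in $Y$ and the latter does not. By Lemma~\ref{lm:count}, $\Delta_c>2^{(r/412)^2}$ for large $r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem III]
Necessity is clear. Let $\omega\neq0$ be invariant, with all restrictions of size at most $48k^2$ in $X$. By Lemma~\ref{lm:flat}, its flattenings have rank at most $k$. Replacing each $U_i$ by a $G$-stable complement of the kernel, we may assume $\dim U_i\leq k$. Take $I,\Lambda,C,M_l,u_l,\xi$ from Proposition~\ref{prop:structure}.

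\emph{Step 1: choosing a restriction.} We construct two admissible sequences. In the first, the items are pairs $(l,x)$ with $l\in\Lambda$ and $x\in U_l$, of colour $l$. Such an item depends on a set if $M_l(x)$ lies in the span of $1$ and the elements $M_{l'}(x')$ from that set. Free sequences have length less than $k$. By Lemma~\ref{lm:select} there is an admissible sequence of length at most $9k^2$ that cannot be extended.

For an algebra homomorphism $\chi:C\to\CC$ and $E\subseteq\Lambda$, let $G_{\chi,E}$ be the subgroup fixing all linear forms $\chi M_j$ with $j\in E$. In the second sequence the items are the indices $l\in\Lambda$, of colour $l$. Here $l$ depends on $E$ if $G_{\chi,E}\subseteq G_{\chi,\{l\}}$ for all $\chi$. Extend an admissible sequence until this is impossible or its length reaches $27k^2$.

Let $J$ be the set of colours in the two sequences. For $j\in J$, let $U'_j$ be generated by $u_j$ and the vectors $x$ for which $(j,x)$ is in the first sequence. Keep the factors in $I$ whole, and substitute $u_l$ for $l\in\Lambda\setminus J$. The resulting restriction $\omega'$ has size at most $36k^2+9k^2+3k^2$, so it lies in $X$.

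For $W\subseteq J$ with $|W|\leq2k$, let $C_W$ be the unital algebra generated by the $M_j(U'_j)$ with $j\in J\setminus W$. The first sequence cannot be extended by any item $(l,x)$ with the colour set $W\setminus\{l\}$. Therefore
\begin{equation}\label{eq:span}
M_l(U_l)\subseteq C_W\quad(l\in\Lambda\setminus W),\qquad M_l(U_l)\subseteq C_WM_l(U'_l)\quad(l\in J).
\end{equation}

\emph{Step 2: the stabilising algebra.} By (E1), $\omega'$ is the reduction of a tensor $\tr(z\prod_{i\in I\cup J}\phi_i(x_i))$, with $z\in F^B$ and $G$-linear maps $\phi_i$ to $F^B$. Delete from $B$ the orbits on which some $\phi_j$ vanishes identically. This does not change the tensor, and can only shrink $X$. Now apply Lemma~\ref{lm:wild} to the maps
\[ \theta_j:=(\phi_j,M_j):U'_j\to F^B\times(C\otimes F),\qquad j\in J, \]
with $n=2k$. We obtain $W$, $\eta_j$, $L$ and new base points. We call these $u_j$ again, and renormalise $M_j$ and $\xi$ accordingly. This changes neither $C_W$, nor \eqref{eq:span}, nor the groups $G_{\chi,E}$. The $\eta_j$ are projectively equivariant.

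On $F^B\times(C\otimes\cO)$, let $\iota$ be the first projection and $\pi$ the second projection modulo $t$. Absorbing $\prod_J\phi_j(u_j)$ in $z$, we have
\begin{equation}\label{eq:cong}
\tr\Bigl(z\,\iota(a)\prod_{i\in I}\phi_i(x_i)\Bigr)\in\xi(x_I)(\pi(a))+t\cO\quad\text{for all }a\in L.
\end{equation}
Let $R$ be the $\cO$-algebra generated by the $\eta_j(U'_j)$ with $j\in J\setminus W$. Then $RL=L$ and $1\in L$, so $R\subseteq L$ is finite over $\cO$. Hence $\iota(R)\subseteq\cO^B$, and clearly $\pi(R)=C_W$. For $j\in J\setminus W$, the inverse of $\eta_j(gu_j)$ is $g(\eta_j(g^{-1}u_j))$. It is integral over $\cO$, hence a polynomial in $\eta_j(gu_j)$. By \eqref{eq:proj} it follows that $R$ is $G$-stable. Define $\hat b:R\to\CC$ as in Lemma~\ref{lm:lift}, and say that $b$ \emph{lies over} $\chi$ if $\hat b=\chi\pi$.

\emph{Step 3: stabilisers.} Some $b$ lies over each $\chi$. Otherwise, let $a\in R$ be the primitive idempotent with $\chi\pi(a)=1$. Then $\iota(a)=0$, so \eqref{eq:cong} and the surjectivity of $\xi$ give $\pi(a)=0$, which is absurd.

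Next,
\begin{equation}\label{eq:over}
G_b\subseteq G_{\chi,J\setminus W}\quad\text{if $b$ lies over $\chi$.}
\end{equation}
Indeed, an element $g\in G_b$ fixes $\hat b$, hence fixes $\chi$ on $C_W$. For $j\in J\setminus W$ we also have $\chi M_j(gu_j)=\hat b(\eta_j(gu_j))=1$, as $\phi_j$ is $G$-linear. Now \eqref{eq:proj} and \eqref{eq:span} give $\chi M_j(gx)=\chi M_j(x)$ for all $x\in U_j$.

We claim that the second sequence stopped because it could not be extended. For $E\subseteq J\setminus W$, the points $([\chi M_j])_{j\in E}$, with $\chi$ varying, form a finite $G$-stable subset of $\prod_{j\in E}\mathbb P(U_j^*)$. Let $N(E)$ be the sum, over the orbits in this subset, of the index $[G:G_{\chi,E}]$ at a representative. We have $N(\emptyset)=1$, and $N(E)$ increases strictly when we add an index that does not depend on $E$. On the other hand, a letter lying over $\chi$ determines $\chi$ on $C_W$, hence the corresponding point. So letters lying over representatives of different orbits belong to different orbits of $B$. By \eqref{eq:over} we get $N(E)\leq k$. Thus a free sequence in $J\setminus W$ has length less than $k$, and a free sequence in $J$ has length less than $3k$. Lemma~\ref{lm:select} proves the claim.

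Consequently every $l\in\Lambda\setminus J$ depends on $J\setminus W$. Every homomorphism $C_W\to\CC$ extends to $C$, because $C$ is finite over $C_W$. By \eqref{eq:over}, the map $M_l:U_l\to C_W$ therefore satisfies \eqref{eq:stab}.

\emph{Step 4: extending the approximation.} For $l\in\Lambda\setminus J$, Lemma~\ref{lm:lift} gives a lift $\tilde\eta_l:U_l\to R$ of $M_l$ and a unit $v_l$ such that $v_l\cdot\iota\tilde\eta_l$ is $G$-linear. For $l\in J$, the module $R\,\eta_l(U'_l)$ is stable under the action $g*a:=\eta_l(gu_l)g(a)$. By \eqref{eq:span}, $M_l$ has a linear lift from all of $U_l$ to this module. Averaging as in Lemma~\ref{lm:lift} gives a lift $\tilde\eta_l$ with the same property, for $v_l:=\phi_l(u_l)$.

All products $\prod_{l\in\Lambda}\tilde\eta_l(x_l)$ lie in $RL=L$. By \eqref{eq:cong}, $\omega$ is the reduction of
\[ \tr\Bigl(\frac{z}{\prod_lv_l}\ \prod_{i\in I}\phi_i(x_i)\prod_{l\in\Lambda}v_l\,\iota\tilde\eta_l(x_l)\Bigr). \]
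Hence $\omega\in X$, and $\omega\in\CV$ by \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Main Theorem IV]
By Main Theorem III, a tensor lies in $\CV$ if and only if, for each $S\subseteq[m]$ with $|S|\leq48k^2$, it lies in the star model obtained by merging all factors outside $S$ into one. So we may assume $m\leq48k^2+1$. Fix bases of the $U_l$.

We shall place each non-zero $\omega_0\in\CV$ in a subset of $\CV$ that is constructible in the required degree and belongs to a fixed countable family. This suffices. Indeed, a countable cover of a complex variety by constructible subsets has a finite subcover: on each irreducible component some member is dense, and we finish by Noetherian induction.

\emph{Step 1: a small parameter space.} Write $\omega_0$ as the reduction of $\tr(\prod_l\phi_l(x_l))$, with $G$-linear $\phi_l:U_l\to F^B$. As before, delete the orbits on which some $\phi_l$ vanishes identically. Apply Proposition~\ref{prop:directions} with a tuple $u$ that has rational coordinates. The algebra $R$ is $G$-stable and finite over $\cO$, so $R\subseteq\cO^B$. Put $L:=\prod_lL_l$. Choose $\nu\geq0$ with $\tr(t^\nu\cO^BL)\subseteq t\cO$, and set
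\[ R':=R+t^\nu\cO^B,\qquad N_l:=R'L_l,\qquad S:=\{l:S_l\neq\emptyset\},\qquad z:=\prod_{l\notin S}\phi_l(u_l). \]
The algebra $R'$ and the lattices $N_l$ are $G$-stable of full rank. By part (a) of the proposition, $N_l=R'\phi_l(u_l)$ for $l\notin S$. Hence $zR'\prod_{l\in S}N_l=R'L=L+t^\nu\cO^BL$, and the trace maps this lattice to $\cO$.

Choose an $\cO$-basis $(e_i)$ of $R'$. For $l\in S$, choose an $\cO$-basis of $N_l$ among the products $e_i\phi_l(x)$ with $x\in S_l^+$. Let $w$ be the list of the vectors $z$, $e_i$, and $\phi_l(x)$ for $l\in S$ and $x\in S_l^+$. It has $p=O(k^2\log^2k)$ coordinates. The following are rational functions of $w$:
\begin{itemize}
\item the values $e_i(b)$, and the multiplication table and the unit in the basis $(e_i)$;
\item the matrices of all $g\in G$ in each of the chosen bases;
\item the coordinates of $\phi_l(x)$ in the basis of $N_l$, for $l\in S$ and $x\in S_l^+$;
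\item the traces $\tr(ze_i\prod_{l\in S}n_l)$, where $n_l$ runs over the basis of $N_l$.
\end{itemize}
They define a rational map $\Gamma$ on $\CC^p$, with numerators and common denominator of degree $k^{O(1)}$. We take its domain to be the set where all the chosen families are bases. The closure $Z$ of its image has dimension at most $p$ and, by (E2), degree $k^{O(p)}$. Our approximation reduces to a point $\zeta_0\in Z$.

By (E1), every $\zeta\in Z$ comes from some $w\in F^p$ with $\Gamma(w)$ integral. The bases given by this $w$ span a $G$-stable subalgebra of $\cO^B$ and $G$-stable lattices. Their reductions modulo $t$ are described by the coordinates of $\zeta$. Thus $\zeta$ specifies an algebra $\bar R$ with a $G$-action and homomorphisms $\hat b:\bar R\to\CC$. It also specifies $G$-modules $\bar N_l$ for $l\in S$, vectors $n_l(x)\in\bar N_l$ for $x\in S_l^+$, and a multilinear form $\tau$ on $\bar R\times\prod_{l\in S}\bar N_l$. Let $\fk$ be the kernel of $\tau$ in $\bar R$.

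\emph{Step 2: certificates.} A \emph{certificate} for an invariant tensor $\omega$ consists of a point $\zeta\in Z$, $G$-linear maps $\psi_l:U_l\to\bar N_l$ for $l\in S$, and linear maps $M_l:U_l\to\bar R$ for $l\notin S$, such that:
\begin{enumerate}
\item[(i)] $\fk$ is a $G$-stable ideal, and each $M_l$ is projectively equivariant modulo $\fk$ with base point $u_l$;
\item[(ii)] $\hat b(M_l(gu_l))=1$ whenever $g\in G_b$ and $\hat b(\fk)=0$;
\item[(iii)] $\omega(x)=\tau\bigl(\prod_{l\notin S}M_l(x_l),(\psi_l(x_l))_{l\in S}\bigr)$ for all $x$.
\end{enumerate}
A tensor with a certificate lies in $\CV$. To see this, choose $w\in F^p$ above $\zeta$. Lift the $\psi_l$ to $G$-linear maps into the lattices, by averaging. Lift the $M_l$ modulo $\fk$ by Lemma~\ref{lm:lift}, with $C=\bar R/\fk$, and absorb the units $v_l^{-1}$ in $z$. Then (iii) exhibits $\omega$ as a point of $X$, and \eqref{eq:inv} applies.

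The tensor $\omega_0$ has a certificate at $\zeta_0$, namely the reductions of $\phi_l$ for $l\in S$ and of $\phi_l/\phi_l(u_l)$ for $l\notin S$. Here $\fk$ is the image of $\{a\in R':\tr(aR'L)\subseteq t\cO\}$, which is a $G$-stable ideal. Likewise, the kernel $K_l$ of $\tau$ in $\bar N_l$ is the image of $\{n\in N_l:\tr(nR'L^{(l)})\subseteq t\cO\}$, and is $G$-stable.

\emph{Step 3: recovering the maps by linear algebra.} Fix $l$ and $x_l\in U_l$. Consider the instances of (iii) with $x_j\in S_j^+$ for all $j\neq l$. In them, replace $\psi_j(x_j)$ by $n_j(x_j)$ and $M_j(u_j)$ by $1$. This gives a linear system in at most $k$ unknowns for $\psi_l(x_l)$ or $M_l(x_l)$. Its matrix does not depend on $x_l$, and its coefficients are polynomials of degree $k^{O(1)}$ in $(\omega,\zeta)$.

At $(\omega_0,\zeta_0)$ the certificate above solves these systems. By part (b) of Proposition~\ref{prop:directions} and the choice of $\nu$, the solutions are unique modulo $K_l$ or $\fk$, respectively. For each $l$ fix a maximal minor that is non-zero at $\zeta_0$, and solve by Cramer's rule, setting the free unknowns to zero. Then average the maps $\psi_l$ over $G$. We get maps $\psi_l$ and $M_l$ whose entries are rational functions of $(\omega,\zeta)$ of degree $k^{O(1)}$, with one denominator for each $l$. At $(\omega_0,\zeta_0)$ they agree with the original certificate modulo the kernels, so they again form a certificate.

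Conditions (i)--(iii) for these particular maps are now conditions on $(\omega,\zeta)$ alone. Fix also the dimension of $\fk$ and a minor exhibiting a basis of it, as they are at $\zeta_0$. For each $b$ with $\hat b(\fk)\neq0$ at $\zeta_0$, require a suitable one of these basis vectors to have non-zero value under $\hat b$. For all other $b$, impose the equations in (ii). Clear denominators, multiply the $O(k^2)$ inequations together, and add the linear equations for invariance of $\omega$. As $m=O(k^2)$, the result is a system as in Lemma~\ref{lm:elim} with $d=k^{O(1)}$.

The set of $\omega$ for which this system is solvable contains $\omega_0$ and lies in $\CV$. By Lemma~\ref{lm:elim} it is constructible in degree $k^{O(p)}=2^{O(k^2\log^3k)}$. It depends only on the rational tuple $u$ and on choices from finite sets, so it belongs to a countable family.
\end{proof}

\begin{proof}[Proof of Main Theorem I]
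By \eqref{eq:DK} it suffices to treat star models. By Main Theorem III, such a model is defined by linear equations together with pull-backs of equations for the varieties $X$ of restrictions of size at most $48k^2$. A $G$-linear map to $\CC^B$ is determined by its values on generators. So each of these varieties has a parameterisation with at most $k+48k^3\leq49k^3$ parameters, of degree at most $48k^2+1\leq49k^2$. By (E2) and (E3) it is defined in degree $(49k^2)^{49k^3}=(7k)^{98k^3}$.
\end{proof}

\begin{proof}[Proof of Main Theorem II]
Part (1) follows from \eqref{eq:DK} and Main Theorem IV. For (2), choose three leaves, and let $q$ be the vertex where the paths between them meet. To $\mu\in\CC^r\otimes\CC^r\otimes\CC^r$ associate the vector $P(\mathbf b):=\mu(Gb_1,Gb_2,Gb_3)$, where $b_1,b_2,b_3$ are the letters at these leaves. We claim that $P\in\CV(T)$ exactly when $\mu$ has border rank at most $r$.

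If $\mu$ has rank at most $r$, put suitable matrices that depend only on orbits on the first edges of the three paths from $q$. Put identity matrices on the other edges of these paths, and all-ones matrices elsewhere. This realises $P$, and taking closures gives one direction. Conversely, $\mu$ is recovered by evaluating $P\in\CV_q$ on invariant vectors. A $G$-linear map sends these into the algebra $(\CC^B)^G\cong\CC^r$, so $\mu$ has border rank at most $r$. Now apply Proposition~\ref{prop:lower}. The last assertion of the theorem follows from $r\geq k/|G|$.
\end{proof}

\begin{re}\label{re:valency}
Suppose that all valencies in $T$ are at most $v$. After testing invariance and the ranks of flattenings, we may restrict each star model to at most $v$ submodules of dimension at most $k$. By (E2) and (E3), $\CV(T)$ is then defined by equations of degree $v^{vk^2}$. So for fixed $G$ and $v$, and trees with at least three leaves, the least degree is $2^{\Theta(k^2)}$, with or without inequations.
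\end{re}

\begin{thebibliography}{GKZ94}

\bibitem[AR08]{AR08}
E.~S. Allman and J.~A. Rhodes. Phylogenetic ideals and varieties for the general Markov model. {\em Adv. Appl. Math.}, 40:127--148, 2008.

\bibitem[ASS13]{ASS13}
M.~Agrawal, C.~Saha, and N.~Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. In {\em Proc. STOC}, 2013.

\bibitem[BB21]{BB21}
W.~Buczy\'nska and J.~Buczy\'nski. Apolarity, border rank, and multigraded Hilbert scheme. {\em Duke Math. J.}, 170:3659--3702, 2021.

\bibitem[BCS97]{BCS97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. {\em Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BGH87]{BGH87}
J.~Buhler, R.~Gupta, and J.~Harris. Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups. {\em J. Algebra}, 108:269--279, 1987.

\bibitem[BL16]{BL16}
M.~Bl\"aser and V.~Lysikov. On degeneration of tensors and algebras. In {\em Proc. MFCS}, 2016.

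\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In {\em Proc. PODC}, 2019.

\bibitem[Can90]{Can90}
J.~Canny. Generalised characteristic polynomials. {\em J. Symb. Comp.}, 9:241--250, 1990.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM}, 42:488--499, 1995.

\bibitem[DE15]{DE15}
J.~Draisma and R.~H. Eggermont. Finiteness results for Abelian tree models. {\em J. Eur. Math. Soc.}, 17:711--738, 2015. arXiv:1207.1282.

\bibitem[DK09]{DK09}
J.~Draisma and J.~Kuttler. On the ideals of equivariant tree models. {\em Math. Ann.}, 344:619--644, 2009. arXiv:0712.3230.

\bibitem[DK14]{DK14}
J.~Draisma and J.~Kuttler. Bounded-rank tensors are defined in bounded degree. {\em Duke Math. J.}, 163:35--63, 2014.

\bibitem[FG12]{FG12}
S.~Friedland and E.~Gross. A proof of the set-theoretic version of the salmon conjecture. {\em J. Algebra}, 356:374--379, 2012.

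\bibitem[FGS18]{FGS18}
M.~A. Forbes, S.~Ghosh, and N.~Saxena. Towards blackbox identity testing of log-variate circuits. In {\em Proc. ICALP}, 2018.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky. {\em Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem[Hei83]{Hei83}
J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. {\em Theoret. Comput. Sci.}, 24:239--277, 1983.

\bibitem[LM04]{LM04}
J.~M. Landsberg and L.~Manivel. On the ideals of secant varieties of Segre varieties. {\em Found. Comput. Math.}, 4:397--422, 2004.

\bibitem[MV17]{MV17}
M.~Micha{\l}ek and E.~Ventura. Finite phylogenetic complexity and combinatorics of tables. {\em Algebra Number Theory}, 11:235--252, 2017.

\bibitem[PST23]{PST23}
A.~Petruschka, S.~Sapir, and E.~Tzalik. Color fault-tolerant spanners. arXiv:2311.08868, 2023.

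\bibitem[Qi13]{Qi13}
Y.~Qi. Equations for the third secant variety of the Segre product of $n$ projective spaces. arXiv:1311.2566, 2013.

\bibitem[SS05]{SS05}
B.~Sturmfels and S.~Sullivant. Toric ideals of phylogenetic invariants. {\em J. Comput. Biol.}, 12:204--228, 2005.

\bibitem[Str83]{Str83}
V.~Strassen. Rank and optimal computation of generic tensors. {\em Linear Algebra Appl.}, 52/53:645--685, 1983.

\end{thebibliography}
\end{document}
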